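\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\UF}{\mathsf{UF}}
\newcommand{\UFc}{\mathsf{UF}^{\mathsf c}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathsf V}
\newcommand{\A}{\mathsf A}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\idtoiso}{\mathsf{idtoiso}}
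\newcommand{\nm}[1]{\overrightarrow{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\title[Existence and Size of Enriched Rezk Completions]{The Existence and the Size of Enriched Rezk Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{enriched categories, univalent foundations, Rezk completion, universe levels, simplicial model}

\begin{document}

\begin{abstract}
For categories enriched over a univalent monoidal category $\V$, van der Weide constructed a Rezk completion when $\V$ is complete, symmetric, and closed, or when higher inductive types are available.
We remove both assumptions and determine the universe level.
If the objects lie in $\U_n$ and the underlying hom-sets in $\U_m$, then the objects of the completion lie in $\U_{\max(n,m+1)}$, whatever the size of $\V$.
This level is optimal for all $n$ and $m$: we construct a model of univalent foundations with excluded middle, choice, and propositional resizing in which each universe contains a group but no delooping of it.
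Over an arbitrary base, an enriched category has a Rezk completion exactly when its hom functor extends to the ordinary completion.
Over a closed base $\V$, all enriched categories have one exactly when $\V$ is equivalent to a univalent category.
We apply these results to change of base, tensor products, and Kleisli objects.
\end{abstract}

\maketitle

\section{Introduction}

In many categories, the morphisms between two objects form more than a set.
They form an abelian group in homological algebra, a simplicial set in homotopy theory, and a domain in denotational semantics.
Enriched category theory \cite{Kel82} treats these situations together by taking hom-objects in a monoidal category $\V$, called the \emph{base}.
Constructions such as Kleisli categories, tensor products, and change of base ask very little of $\V$.
This paper determines what more is needed to complete their outputs to univalent enriched categories.

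\subsection*{Univalent Foundations.}
We write $\UF$ for Martin-L\"of type theory with $\Pi$-, $\Sigma$-, identity, sum, and W-types, finite types, natural numbers, and propositional truncations, together with a cumulative hierarchy $\U_0:\U_1:\cdots$ of univalent universes closed under these \cite{UFP13}.
Truncations eliminate into propositions of any universe, and we assume no judgmental computation rule for them.
There are no other higher inductive types (HITs).
The theory $\UFc$ is obtained by adding excluded middle, the axiom of choice, and propositional resizing.
Our constructions take place in $\UF$, and our lower bounds hold even for $\UFc$.

\subsection*{Univalent Categories.}
A category is \emph{univalent} if the map $\idtoiso$ from identities of objects to isomorphisms is an equivalence.
A \emph{Rezk completion} of a category is a weak equivalence from it to a univalent category.
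Ahrens, Kapulkin, and Shulman \cite{AKS15} obtain one from the Yoneda embedding, which may raise the universe level.
One can stay in the same universe if that universe is closed under a suitable HIT \cite[Section 9.9]{UFP13}.

\subsection*{Univalent Enriched Categories.}
Van der Weide \cite{vdW26} calls a $\V$-category univalent if its underlying category is, and he constructs the enriched Rezk completion in two ways.
The first uses enriched presheaves and requires $\V$ to be univalent, complete, symmetric, and closed.
The second requires only that $\V$ is univalent, but it postulates a HIT.
For a base that is not univalent, he first replaces the base by its own completion, so the result is enriched over a different category.

Ideally, every $\V$-category would have a Rezk completion over the same base and in the same universe, for every $\V$ and without HITs.
We show that this is false both for the base and for the universe, and we find the correct statement in each case.
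Univalence of $\V$ suffices by itself, and for closed $\V$ it is necessary up to equivalence.
If the objects lie in $\U_n$ and the underlying hom-sets in $\U_m$, then the least level that can be guaranteed for the objects of the completion is $\max(n,m+1)$.

\subsection*{Related work.}
The closest work is \cite{vdW26}, whose definitions and universal property we use.
The idea of putting an enrichment on the ordinary Rezk completion is that of \cite[Construction 5.7]{vdW26}, where it is carried out by the elimination rule of the HIT.
Wullaert, Matthes, and Ahrens \cite{WMA22} extend monoidal structures along weak equivalences, and Wullaert and van der Weide \cite{WvdW26} do so for the structure of a topos.
Completions of enriched $\infty$-categories are studied by Gepner and Haugseng \cite{GH15}.

The universe level of the Yoneda construction for ordinary categories is recorded in \cite{WvdW26}.
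It can be lowered using Rijke's replacement principle \cite{Rij17}, which is surveyed by Cavallo and Coquand \cite{CC26}.
We have not found in the literature a proof that some such principle is needed at every level.
A familiar way to keep types out of universes is to let $\U_n$ contain only $n$-types (compare \cite{KS15}).
This excludes Rezk completions from $\U_0$, but it excludes no $1$-type from $\U_n$ for $n\geq1$.
We restrict fundamental groups instead.
Our condition resembles nullification \cite{RSS20} at the classifying space of a group.

\subsection*{Formalization.}
Unlike the results of \cite{vdW26}, the results below have not been checked in a proof assistant.

\subsection*{Contributions and Overview.}
After the preliminaries in Section~\ref{sec:prelim}, we give
\begin{itemize}
\item a classification of the extensions of an enrichment along a weak equivalence, over any base (Theorem~\ref{thm:extension});
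\item the Rezk completion over every univalent monoidal category, without HITs and at level $\max(n,m+1)$ (Construction~\ref{con:rezk});
\item necessary and sufficient conditions for its existence over bases that need not be univalent (Theorems~\ref{thm:criterion} and~\ref{thm:closed});
\item a model showing that the level is optimal for all $n$ and $m$ (Theorem~\ref{thm:optimal});
\item the levels at which tensor products can be completed without HITs (Corollary~\ref{cor:reflection} and Proposition~\ref{prop:tensor}), and Kleisli objects over univalent bases without equalizers (Construction~\ref{con:kleisli}).
\end{itemize}

\section{Enrichments and Hom Functors}
\label{sec:prelim}

Categories have a type of objects and sets of morphisms, and they are univalent only when we say so.
A category has \textbf{size} $(n,m)$ if its type of objects lies in $\U_n$ and its hom-sets lie in $\U_m$.
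We compose in applicative order.
Throughout, $\V$ is a monoidal category in any universe, with unit $I$ and unitors $\mathsf l$ and $\mathsf r$.
We recall the definitions of \cite[Sections 2 and 4]{vdW26}.

\begin{defi}
A \textbf{$\V$-enrichment} $\E$ of a category $\C$ consists of
\begin{itemize}
\item objects $\E(x,y):\V$ for $x,y:\C$;
\item morphisms $j_x:I\to\E(x,x)$ and $\comp:\E(y,z)\otimes\E(x,y)\to\E(x,z)$;
\item bijections $f\mapsto\nm f$ from $\C(x,y)$ to $\V(I,\E(x,y))$.
\end{itemize}
We require that $\comp$ is associative with two-sided unit $j$, and that
\[
\nm{\id_x}=j_x,\qquad \nm{g\circ f}=\comp\circ(\nm g\otimes\nm f)\circ\mathsf l^{-1}.
\]
A \textbf{$\V$-category} is a category with a $\V$-enrichment.
Its size is that of $\C$, and it is \textbf{univalent} if $\C$ is.
\end{defi}

This notion is equivalent to Kelly's \cite[Proposition 2.3]{vdW26}.

\begin{defi}
Let $\E$ and $\E'$ be enrichments of $\C$ and $\D$.
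An \textbf{enrichment of a functor} $P:\C\to\D$ is a family $\theta_{x,y}:\E(x,y)\to\E'(Px,Py)$ such that
\[
\theta\circ j_x=j_{Px},\qquad \theta\circ\comp=\comp\circ(\theta\otimes\theta),\qquad \theta\circ\nm f=\nm{Pf}.
\]
The enriched functor $(P,\theta)$ is \textbf{fully faithful} if every $\theta_{x,y}$ is invertible.
It is a \textbf{weak equivalence} if in addition every object of $\D$ is merely isomorphic to some $Px$.
A \textbf{Rezk completion} of $\E$ is a weak equivalence from $\E$ to a univalent $\V$-category.
\end{defi}

By the third equation, the underlying functor of an enriched weak equivalence is a weak equivalence of categories.

Every enrichment has a \textbf{hom functor} $\E(-,-):\C\op\times\C\to\V$, which acts on morphisms by
\[
\E(x,g)=\comp\circ(\nm g\otimes\id)\circ\mathsf l^{-1},\qquad
\E(f,y)=\comp\circ(\id\otimes\nm f)\circ\mathsf r^{-1}.
\]
Functoriality follows from the unit and associativity laws.
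These formulas also show that every enrichment $\theta$ of a functor $P$ is a natural transformation $\E(-,-)\Rightarrow\E'(P-,P-)$.
For isomorphisms $a:x\cong x'$ and $b:y\cong y'$, we put
\[
\E[a,b]=\E(a^{-1},b):\E(x,y)\cong\E(x',y').
\]

\begin{lem}
\label{lem:conj}
For $a:x\cong x'$, $b:y\cong y'$, $c:z\cong z'$, and $f:x\to y$, we have
\begin{gather*}
\E[a,a]\circ j_x=j_{x'},\qquad \E[a,b]\circ\nm f=\nm{b\circ f\circ a^{-1}},\\
\E[a,c]\circ\comp=\comp\circ(\E[b,c]\otimes\E[a,b]).
\end{gather*}
\end{lem}

\begin{proof}
The second equation follows from the law for $\nm{g\circ f}$, and the first is its case $f=\id$.
Inserting $\nm c$, $\nm b$, or $\nm{a^{-1}}$ into the first, second, or third input of the associativity law gives
\begin{align*}
\E(x,c)\circ\comp&=\comp\circ(\E(y,c)\otimes\id),\\
\comp\circ(\E(b,z)\otimes\id)&=\comp\circ(\id\otimes\E(x,b)),\\
\E(a^{-1},z)\circ\comp&=\comp\circ(\id\otimes\E(a^{-1},y)).
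\end{align*}
The middle equation yields $\comp\circ(\E(b^{-1},z)\otimes\E(x,b))=\comp$.
Combining this with the other two gives the last claim.
\end{proof}

An \textbf{extension} of a functor $F:\C\to\A$ along $P:\C\to\D$ is a functor $H:\D\to\A$ with a natural isomorphism $F\cong H\circ P$.
We use two known universal properties.

\begin{thm}[{\cite[Lemma 8.2 and Theorem 8.4]{AKS15}}]
\label{thm:aks}
Let $P:\C\to\D$ be a weak equivalence.
Precomposition $[\D,\A]\to[\C,\A]$ is fully faithful for every category $\A$.
If $\A$ is univalent, it is an isomorphism of univalent categories.
\end{thm}

For univalent $\A$, the type of extensions of $F$ is equivalent to the fiber of precomposition over $F$, and so it is contractible.

\begin{thm}[{\cite[Theorem 5.2]{vdW26}}]
\label{thm:ump}
Let $\E_1\to\E_2$ be a weak equivalence of $\V$-categories, and let $\E_3$ be univalent.
Then precomposition $[\E_2,\E_3]\to[\E_1,\E_3]$ is an adjoint equivalence between the categories of enriched functors and enriched transformations.
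\end{thm}

We also need the ordinary completion of \cite[Theorem 8.5]{AKS15}, with its size.

\begin{lem}
\label{lem:size}
Every category $\C$ of size $(n,m)$ has a Rezk completion $P:\C\to\R(\C)$ of size $(\max(n,m+1),m)$.
\end{lem}

\begin{proof}
Let $\Set_m$ be the category of sets in $\U_m$.
The merely representable functors $\C\op\to\Set_m$ form a univalent category whose type of objects lies in $\U_{\max(n,m+1)}$, and the Yoneda embedding is a weak equivalence to it.
By the Yoneda lemma, each of its hom-sets $X$ is merely equivalent to a set in $\U_m$.
The type $\sum_{S:\U_m}(S\simeq X)$ is a proposition by univalence, so it has an element.
Replace each $X$ by this $S$.
\end{proof}

\section{The Rezk Completion}
\label{sec:rezk}

Our first aim is the following.

\begin{problem}
\label{prob:rezk}
Given a univalent monoidal category $\V$ and a $\V$-category of size $(n,m)$, to construct a Rezk completion of size $(\max(n,m+1),m)$.
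\end{problem}

We shall see that only the hom functor has to be extended to $\R(\C)$.
Identities and composition then follow automatically, over any base.

\subsection{Extending Enrichments along Weak Equivalences}

Let $\E$ be an enrichment of $\C$, and let $P:\C\to\D$ be a weak equivalence.
A \textbf{lift} of $P$ is an enrichment $\E'$ of $\D$ together with a fully faithful enrichment $\theta$ of $P$.
Every lift gives an extension $(\E'(-,-),\theta)$ of $\E(-,-)$ along $P\op\times P$.

\begin{thm}
\label{thm:extension}
For every monoidal category $\V$, this map from lifts of $P$ to extensions of the hom functor is an equivalence of types.
\end{thm}

\begin{proof}
A lift and an extension both include objects $H(d,e):\V$ for $d,e:\D$ and isomorphisms $\theta_{x,y}:\E(x,y)\cong H(Px,Py)$, and our map preserves these data.
So we fix them, and we show that the map is a bijection between
\begin{enumerate}
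\item[(A)] enrichments of $\D$ with hom-objects $H(d,e)$ for which $\theta$ is an enrichment of $P$, and
\item[(B)] actions on morphisms that make $H$ a functor and $\theta$ natural.
\end{enumerate}

Suppose that we have an element of (B).
A \emph{presentation} of $d:\D$ is a pair $\xi=(x,i_\xi)$ with $i_\xi:Px\cong d$.
Every object merely has one.
Given a second presentation $\eta=(y,i_\eta)$ of an object $e$, define the isomorphism
\[
t_{\xi\eta}=H(i_\xi^{-1},i_\eta)\circ\theta_{x,y}:\E(x,y)\cong H(d,e).
\]
For $u:d\to e$, let $u_{\xi\eta}:x\to y$ be the unique morphism with $P(u_{\xi\eta})=i_\eta^{-1}\circ u\circ i_\xi$.
The maps $u\mapsto u_{\xi\eta}$ are bijections, and they preserve identities and composition.
For $u:d'\to d$ and $v:e\to e'$, with presentations $\xi'$ of $d'$ and $\eta'$ of $e'$, we have
\begin{equation}
\label{eq:natural}
H(u,v)\circ t_{\xi\eta}=t_{\xi'\eta'}\circ\E(u_{\xi'\xi},v_{\eta\eta'}).
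\end{equation}
Indeed, by naturality of $\theta$, both sides equal $H(i_\xi^{-1}\circ u,\,v\circ i_\eta)\circ\theta_{x,y}$.
When $u$ and $v$ are identities, this says that
\begin{equation}
\label{eq:change}
t_{\xi\eta}=t_{\xi'\eta'}\circ\E[a,b],\qquad\text{where } a=\id_{\xi\xi'}\text{ and } b=\id_{\eta\eta'}.
\end{equation}

Given presentations $\xi,\eta,\zeta$ of three objects $d,e,c$ and a morphism $u:d\to e$, put
\begin{equation}
\label{eq:operations}
\begin{gathered}
j'_d=t_{\xi\xi}\circ j_x,\qquad \nm u=t_{\xi\eta}\circ\nm{u_{\xi\eta}},\\
\comp'=t_{\xi\zeta}\circ\comp\circ(t_{\eta\zeta}\otimes t_{\xi\eta})^{-1}.
\end{gathered}
\end{equation}
These morphisms do not depend on the presentations.
This follows from \eqref{eq:change} and the three equations of Lemma~\ref{lem:conj}, using $u_{\xi'\eta'}=b\circ u_{\xi\eta}\circ a^{-1}$.
Now let $h:T\to S$ be any map from a merely inhabited type to a set such that all values of $h$ are equal.
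The type $\sum_{s:S}\prod_{w:T}h(w)=s$ is a merely inhabited proposition, and so it has an element.
Taking for $T$ the relevant tuples of presentations and for $S$ a hom-set of $\V$, we see that \eqref{eq:operations} defines $j'$, $\nm u$, and $\comp'$ for all objects of $\D$.

Each law of an enrichment is a proposition, and so is the bijectivity of $u\mapsto\nm u$.
To verify one of them, we may therefore pick one presentation for each object that occurs in it.
By \eqref{eq:operations}, the isomorphisms $t$ and the bijections $u\mapsto u_{\xi\eta}$ then turn it into the same law for $\E$.
So we have an enrichment $\E'$ of $\D$.
For presentations of the form $(x,\id_{Px})$, we have $t=\theta$ and $(Pf)_{\xi\eta}=f$.
In that case \eqref{eq:operations} says that $\theta$ is an enrichment of $P$.
We have thus constructed an element of (A).

It remains to check the two composites.
Substituting \eqref{eq:operations} into the definition of the hom functor of $\E'$ shows that $\E'(u,v)$ satisfies \eqref{eq:natural} in place of $H(u,v)$.
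Since $t_{\xi\eta}$ is invertible and equality of morphisms is a proposition, $\E'(u,v)=H(u,v)$.
Conversely, start with an enrichment $\E'$ in (A), and let $H$ be its hom functor.
Then $t_{\xi\eta}=\E'[i_\xi,i_\eta]\circ\theta$.
The three equations for $\theta$, followed by Lemma~\ref{lem:conj} for $\E'$, show that the operations of $\E'$ satisfy \eqref{eq:operations}.
Hence the construction returns $\E'$.
\end{proof}

\subsection{Univalent Bases}

\begin{cor}
\label{cor:unique}
If $\V$ is univalent, then the type of lifts of a weak equivalence is contractible.
\end{cor}

\begin{proof}
If $P$ is a weak equivalence, so is $P\op\times P$.
The type of extensions of the hom functor is thus contractible by Theorem~\ref{thm:aks}, and we apply Theorem~\ref{thm:extension}.
\end{proof}

\begin{constr}[for Problem~\ref{prob:rezk}]
\label{con:rezk}
Let $\E$ be an enrichment of $\C$, and take $P:\C\to\R(\C)$ from Lemma~\ref{lem:size}.
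Corollary~\ref{cor:unique} gives an enrichment $\R(\E)$ of $\R(\C)$ for which $P$ is an enriched weak equivalence.
This $\V$-category is univalent and has the required size, because both properties concern only $\R(\C)$.
\qed
\end{constr}

The completion has the universal property of Theorem~\ref{thm:ump}.
Any other ordinary completion can be used for $\R(\C)$.
With the one defined by a HIT, we recover \cite[Construction 5.7]{vdW26}.

\subsection{Arbitrary Bases}

Next we drop the assumption that $\V$ is univalent.
In the following two theorems, ``equivalent statements'' means that data for one can be constructed from data for another.

\begin{thm}
\label{thm:criterion}
Let $\V$ be any monoidal category, and let $\E$ be an enrichment of a category $\C$ of size $(n,m)$.
The following statements are equivalent.
\begin{enumerate}
\item $\E$ has a Rezk completion.
\item The hom functor of $\E$ extends along $\C\op\times\C\to\R(\C)\op\times\R(\C)$.
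\item $\E$ has a Rezk completion of size $(\max(n,m+1),m)$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:extension} shows that (2) implies (3), and (3) implies (1).
Let $Q:\E\to\E'$ be a Rezk completion.
By Theorem~\ref{thm:aks}, its underlying functor has an extension $K$ along $P:\C\to\R(\C)$.
The natural isomorphisms
\[
\E(-,-)\cong\E'(Q-,Q-)\cong\E'(KP-,KP-)
\]
make $\E'(K-,K-)$ an extension as in (2).
\end{proof}

Call $\V$ \textbf{closed} if each functor $-\otimes x$ has a right adjoint $[x,-]$.
The objects $[x,y]$ then form an enrichment $\mathsf{self}(\V)$ of $\V$, for which no symmetry is needed.

\begin{thm}
\label{thm:closed}
For a closed monoidal category $\V$, the following statements are equivalent.
\begin{enumerate}
\item Every $\V$-category has a Rezk completion.
\item $\mathsf{self}(\V)$ has a Rezk completion.
\item There are a univalent category $\mathsf W$ and functors $K:\V\to\mathsf W$ and $L:\mathsf W\to\V$ with $LK\cong\id$ and $KL\cong\id$.
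\end{enumerate}
The implication from (3) to (1) holds for every monoidal category.
\end{thm}

\begin{proof}
Assume (3), and let $\E$ be a $\V$-category.
By Theorem~\ref{thm:aks}, the functor $K\circ\E(-,-)$ has an extension $H$ to $\R(\C)\op\times\R(\C)$.
Then $L\circ H$ extends $\E(-,-)$, and Theorem~\ref{thm:criterion} gives (1).
Statement (2) is an instance of (1).

Assume (2), and let $P:\V\to\R(\V)$ be the ordinary completion.
Theorem~\ref{thm:criterion} gives an extension $H$ of $[-,-]$.
For $L=H(PI,-)$, we have $LP\cong[I,-]\cong\id$, and hence $PLP\cong P$.
Precomposition with $P$ is fully faithful, so $PL\cong\id$.
This proves (3).
\end{proof}

The obstruction is easy to see when the objects of $\V$ form a set.

\begin{prop}
\label{prop:rigid}
Suppose that the objects of $\V$ form a set.
Then every automorphism in a univalent $\V$-category is an identity.
\end{prop}

\begin{proof}
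Every functor $F$ satisfies $F(\idtoiso\,p)=\idtoiso(\mathsf{ap}_F\,p)$, by path induction.
So a functor from a univalent category to $\V$ sends automorphisms to identities.
For an automorphism $f$ of $x$, we apply this to $\E(x,-)$ and get $\nm f=\E(x,f)\circ\nm{\id}=\nm{\id}$.
\end{proof}

\begin{exa}
Let $\V$ be the Cartesian closed category whose objects are natural numbers and whose morphisms are functions between the corresponding finite sets.
A nontrivial finite group is a $\V$-category with one object, and by Proposition~\ref{prop:rigid} it has no Rezk completion.
\end{exa}

\begin{exa}
Let $\V$ have a single object with endomorphisms $\{\pm1\}$, where both composition and tensor are given by multiplication.
This category is symmetric monoidal closed.
Every object $x$ of a $\V$-category has a nontrivial involution $f$, determined by $\nm f=-j_x$.
So a univalent $\V$-category has no objects, and the unit $\V$-category admits no enriched functor at all to a univalent one.
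Thus one cannot rescue the completion by asking only for its universal property.
\end{exa}

\begin{rem}
Closedness cannot be omitted from Theorem~\ref{thm:closed}.
Let $\V$ have the natural numbers as objects, with addition as tensor, $\V(k,k)=\{\pm1\}^k$, and no other morphisms.
The existence of $j$ and $\comp$ forces all hom-objects to be $0$.
Every hom functor is then constant, so (1) holds.
Statement (3) fails, because $L$ would send all automorphisms to identities.
\end{rem}

\section{The Universe Level}
\label{sec:level}

We now show that the level in Problem~\ref{prob:rezk} is the best possible.
In this section we work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$, the usual setting for the simplicial model.

\begin{thm}
\label{thm:optimal}
There is a model of $\UFc$ in which, for all $n$ and $m$ and all $k<\max(n,m+1)$, some category of size $(n,m)$ has no Rezk completion whose type of objects lies in $\U_k$.
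\end{thm}

Every category of size $(n,m)$ is enriched over $\Set_m$, and an enriched completion gives an ordinary one.
So the level cannot be lowered even for this univalent, complete, Cartesian closed base.

The plan is to pick a group $G_n$ in each universe, and to delete from that universe all spaces whose fundamental groups receive a nontrivial map from $G_n$.
The group must be chosen so that the remaining spaces are closed under the type formers and include the previous universe.

\subsection{Spaces that Avoid a Group}

A group is \textbf{superperfect} if it is perfect and all of its central extensions split.

\begin{lem}
\label{lem:groups}
For every infinite cardinal $\lambda$, there is a superperfect group of cardinality $\lambda$ whose nontrivial quotients all have cardinality $\lambda$.
\end{lem}

\begin{proof}
The group $S$ of even, finitely supported permutations of $\lambda$ is simple and nonabelian, and it has cardinality $\lambda$.
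Write $S=F/R$ with $F$ free of rank $\lambda$.
The universal central extension $G=[F,F]/[F,R]$ of $S$ is superperfect \cite[Section 5]{Mil71}, and it has cardinality $\lambda$.
Let $N$ be normal in $G$.
If its image in $S$ is trivial, then $G/N$ surjects onto $S$.
Otherwise that image is $S$, so $G$ is generated by $N$ and a central subgroup.
In this case $G/N$ is abelian and perfect, and hence trivial.
\end{proof}

For the rest of this subsection, fix a superperfect group $G$.

\begin{defi}
A Kan complex $X$ \textbf{avoids $G$ at} a vertex $x$ if every homomorphism $G\to\pi_1(X,x)$ is trivial.
It \textbf{avoids} $G$ if it does so at every vertex.
\end{defi}

The first condition depends only on the component of $x$, and both conditions are invariant under homotopy equivalence.
We repeatedly use that a homomorphism from $G$ with abelian image is trivial.

\begin{lem}
\label{lem:sigma}
Let $p:Y\to K$ be a Kan fibration of Kan complexes, and let $y$ be a vertex in a fiber $F$.
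If $K$ avoids $G$ at $p(y)$ and $F$ avoids $G$ at $y$, then $Y$ avoids $G$ at $y$.
\end{lem}

\begin{proof}
Consider the exact sequence
\[
\pi_2(K)\xrightarrow{\ \partial\ }\pi_1(F)\longrightarrow\pi_1(Y)\longrightarrow\pi_1(K).
\]
The image $Z$ of $\partial$ is central.
Indeed, the transport action $\Omega K\times F\to F$ induces a homomorphism $\pi_2(K)\times\pi_1(F)\to\pi_1(F)$ that restricts to $\partial$ and to the identity on the two factors.

Let $\varphi:G\to\pi_1(Y)$ be a homomorphism.
It becomes trivial in $\pi_1(K)$, so it lands in the subgroup $\pi_1(F)/Z$.
The pullback of $\pi_1(F)\to\pi_1(F)/Z$ along $\varphi$ is a central extension of $G$, which splits.
Hence $\varphi$ factors through a homomorphism $G\to\pi_1(F)$, and that homomorphism is trivial.
\end{proof}

\begin{lem}
\label{lem:pi}
Let $Y\to K$ be a Kan fibration with a section $s$.
Suppose that the fiber $Y_k$ avoids $G$ at $s(k)$ for every vertex $k$ of $K$.
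Then the Kan complex $\Gamma$ of sections avoids $G$ at $s$.
\end{lem}

\begin{proof}
Let $\Gamma_d$ be the complex of sections over the $d$-skeleton of $K$, pointed by the restriction of $s$.
These complexes form a tower of Kan fibrations with limit $\Gamma$, and $\Gamma_0=\prod_kY_k$.

Let $d\geq1$.
The fiber of $\Gamma_d\to\Gamma_{d-1}$ over the base point is a product indexed by the nondegenerate $d$-simplices $\sigma$ of $K$.
The factor at $\sigma$ consists of the sections of $\sigma^*Y\to\Delta^d$ that agree with $s$ on the boundary.
Now $\sigma^*Y$ is fiber homotopy equivalent to a product $\Delta^d\times F$, and every map $\Delta^d\to F$ is homotopic to a constant one.
So this factor is homotopy equivalent to a $d$-fold loop space of $F$, and its fundamental group is abelian.
It follows that $\pi_1(\Gamma_d)\to\pi_1(\Gamma_{d-1})$ has abelian kernel.

Let $\varphi:G\to\pi_1(\Gamma)$ be a homomorphism.
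It becomes trivial in $\pi_1(\Gamma_0)$ by assumption.
If it becomes trivial in $\pi_1(\Gamma_{d-1})$, then its image in $\pi_1(\Gamma_d)$ is abelian and hence trivial.
By induction, $\varphi$ becomes trivial in every $\pi_1(\Gamma_d)$.
For a tower of fibrations we have the exact sequence \cite[Theorem IX.3.1]{BK72}
\[
1\longrightarrow{\lim_d}^1\,\pi_2(\Gamma_d)\longrightarrow\pi_1(\Gamma)\longrightarrow\lim_d\pi_1(\Gamma_d)\longrightarrow1.
\]
So $\varphi$ lands in the abelian group on the left, and it is trivial.
\end{proof}

\begin{prop}
\label{prop:closure}
Discrete simplicial sets and path spaces avoid $G$.
The Kan complexes that avoid $G$ are closed under sums, dependent sums, dependent products, and W-types.
\end{prop}

\begin{proof}
Discrete simplicial sets and path spaces have abelian fundamental groups.
The claim for sums is clear, and the next two claims follow from Lemmas~\ref{lem:sigma} and~\ref{lem:pi}.

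Let $B\to A$ be a Kan fibration, where $A$ avoids $G$.
Its W-type $W$ is the initial algebra of the polynomial functor $\Phi(X)=\sum_{a:A}X^{B_a}$.
It is a Kan complex \cite{vdBM15}, and the structure map $\Phi(W)\to W$ is an isomorphism.
Let $W'$ be the union of the components of $W$ that avoid $G$.
A vertex of $\Phi(W')$ is a pair $(a,f)$ with $f:B_a\to W'$.
By Lemma~\ref{lem:pi}, $W^{B_a}$ avoids $G$ at $f$.
By Lemma~\ref{lem:sigma} for $\Phi(W)\to A$, the complex $\Phi(W)$ avoids $G$ at $(a,f)$.
So the structure map sends all vertices of $\Phi(W')$, and therefore all its simplices, into $W'$.
Thus $W'$ is a subalgebra, and initiality gives $W'=W$.
\end{proof}

\subsection{Restricting the Simplicial Model}

We start from Voevodsky's simplicial model \cite[Theorems 2.3.4 and 3.4.2]{KL21}, with one universe for each $\kappa_n$; for hierarchies of universes, see also \cite[Appendix A]{Shu19} and \cite{GSS22}.
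We use the following description of it.
\begin{itemize}
\item Types are Kan fibrations. Identity types are fiberwise path spaces, and the other formers in Proposition~\ref{prop:closure} are the corresponding constructions on simplicial sets.
\item The universes are Kan complexes $U_0\subseteq U_1\subseteq\cdots$, and $U_n$ is $\kappa_{n+1}$-small. It carries a univalent fibration whose pullbacks are, up to isomorphism, the Kan fibrations with $\kappa_n$-small fibers.
\item Closure of $U_n$ under a type former is given by a map to $U_n$ from the simplicial set that classifies the inputs of that former.
\end{itemize}

Choose infinite cardinals $\lambda_n<\kappa_n$ such that $\lambda_{n+1}$ exceeds both $\kappa_n$ and the cardinality of $U_n$.
Let $G_n$ be the group that Lemma~\ref{lem:groups} provides for $\lambda_n$.
Every Kan complex with fewer than $\lambda_n$ simplices avoids $G_n$, since its fundamental groups are too small to contain a nontrivial quotient of $G_n$.

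\begin{problem}
\label{prob:model}
To construct a model of $\UFc$ in which the elements of $\U_n$ are the $\kappa_n$-small Kan complexes that avoid $G_n$.
\end{problem}

\begin{constr}[for Problem~\ref{prob:model}]
\label{con:model}
Fibers over the same component of $U_n$ are homotopy equivalent.
Let $U'_n$ be the union of the components whose fibers avoid $G_n$.
We interpret $\U_n$ as $U'_n$, with the restriction of the universal fibration.

\emph{The hierarchy.}
By the choice of $\lambda_{n+1}$, every $\kappa_n$-small Kan complex avoids $G_{n+1}$, and so does $U'_n$.
Therefore
\[
U'_n\subseteq U_n\subseteq U'_{n+1},
\]
and some vertex of $U'_{n+1}$ classifies $U'_n$.
We take such a vertex as the code of $\U_n$.
These inclusions also show that every type classified by an old universe is classified by a new one.
We keep the interpretation of contexts, types, and terms, and of all introduction and elimination rules for the type formers.

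\emph{Closure.}
Consider the map to $U_n$ that implements a type former.
The inputs that come from $U'_n$ form a simplicial subset of its domain.
By Proposition~\ref{prop:closure}, the vertices of this subset are sent into $U'_n$.
Since $U'_n$ is a union of components, the whole subset is sent into $U'_n$.
So the map restricts.
All equations between these maps, including their compatibility with the inclusions of universes, still hold after restriction.

\emph{Univalence.}
A path space in $U'_n$ is the same as the corresponding path space in $U_n$, so the restricted fibration is univalent.

\emph{The remaining axioms.}
A Kan fibration with contractible fibers has a section.
So a family of propositions has a section as soon as its fibers over vertices are nonempty.
Excluded middle follows, because a Kan complex that is a proposition is empty or contractible (as in \cite{KL20}).
It implies propositional resizing, and it lets us interpret the truncation of $X$ as $\neg\neg X$, which lies in the same universe.
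The axiom of choice is a family of propositions as well.
At a vertex, it asks for a section of a fibration with nonempty fibers over a base that is homotopy equivalent to a discrete set.
Such a section exists by choice in the metatheory.
\qed
\end{constr}

\subsection{Optimality}

By a category in the model, we mean a vertex of the interpretation of a type of categories.
An ordinary category whose object set is $\kappa_n$-small and whose hom-sets are $\kappa_m$-small gives one of size $(n,m)$, because discrete simplicial sets avoid every $G_k$.

\begin{lem}
\label{lem:aut}
Let $\D$ be a univalent category in this model whose type of objects lies in $\U_n$.
Then $G_n$ does not embed in the automorphism group of any object of $\D$.
\end{lem}

\begin{proof}
By univalence of $\D$, the automorphism group of a vertex $d$ is isomorphic to the fundamental group at $d$ of the complex of objects.
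This complex avoids $G_n$, and $G_n$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
We use Construction~\ref{con:model}.
If $k<\max(n,m+1)$, then $k\leq m$ or $k<n$.

Suppose that $k\leq m$.
View $G_m$ as a category with one object, which has size $(n,m)$.
Any Rezk completion of it has an object with automorphism group $G_m$.
By Lemma~\ref{lem:aut}, its type of objects lies neither in $\U_m$ nor, by cumulativity, in $\U_k$.

Suppose that $k<n$.
The discrete category on a set of cardinality $\kappa_k$ has size $(n,m)$.
Its objects remain pairwise nonisomorphic in any Rezk completion.
So the complex of objects of the completion has at least $\kappa_k$ components, and it is not $\kappa_k$-small.

In both cases, the type of completions with objects in $\U_k$ is interpreted by a simplicial set without vertices, so its negation holds in the model.
\end{proof}

\begin{rem}
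It follows that $\UFc$ does not prove, for any $n$, that $\U_n$ is closed under the HIT of \cite[Axiom 5.6]{vdW26}.
Many other HITs would not help.
Higher truncations preserve the property of avoiding $G_n$, since they either preserve or trivialize fundamental groups.
Suspensions have free fundamental groups, and a perfect subgroup of a free group is trivial.
Construction~\ref{con:model} therefore applies unchanged to any version of the simplicial model whose universes are closed under truncations and suspensions.
\end{rem}

\section{Applications}
\label{sec:applications}

We return to the constructions mentioned in the introduction.
If the hom-sets of $\V$ lie in $\U_m$, then the underlying hom-sets $\V(I,\E(x,y))$ of every $\V$-category lie there too.
Construction~\ref{con:rezk} and Theorem~\ref{thm:ump} thus give the following result in $\UF$.

\begin{cor}
\label{cor:reflection}
Let $\V$ be a univalent monoidal category with hom-sets in $\U_m$, and let $n>m$.
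Every $\V$-category $\E$ with objects in $\U_n$ has a Rezk completion $\R(\E)$ with objects in $\U_n$, and $[\R(\E),\E']\simeq[\E,\E']$ for every univalent $\V$-category $\E'$.
\qed
\end{cor}

\begin{exa}
Let $F:\V_0\to\V$ be any lax monoidal functor, with $\V$ as above.
Applying $F$ to the hom-objects of a $\V_0$-category $\E$ gives a $\V$-category $F_*\E$ with the same objects.
Then $\R(F_*\E)$ is the univalent change of base, and it stays at level $n$ when $n>m$.
In \cite[Example 3.7]{vdW26}, univalence is kept by requiring $F$ to preserve underlying categories.
\end{exa}

\subsection{Tensor Products}

For symmetric $\V$, the tensor product $\E_1\otimes\E_2$ has pairs as objects and tensor products as hom-objects.
Neither it nor the unit $\V$-category need be univalent.
Van der Weide points out that completing them by enriched presheaves may leave the universe, and he uses HITs to avoid this \cite[Section 5.2]{vdW26}.
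Corollary~\ref{cor:reflection} shows that HITs are unnecessary when $n>m$, since both completions then have objects in $\U_n$.
For $n\leq m$, an additional principle is really needed.

Let $\Ab_m$ be the category of abelian groups in $\U_m$, with its tensor product.
The set quotients that define this tensor product exist in $\UFc$.

\begin{prop}
\label{prop:tensor}
Let $n\leq m$.
In the model of Construction~\ref{con:model}, there are two univalent $\Ab_m$-categories with objects in $\U_n$ whose tensor product has no Rezk completion with objects in $\U_n$.
\end{prop}

\begin{proof}
Write $G=G_n$, and consider the subring $A=\ZZ+2\ZZ[G]$ of the group ring.
Since $A/2\ZZ[G]\cong\FF_2$, all units of $A$ lie in $1+2\ZZ[G]$.
Put $N_r=A^\times\cap(1+2^r\ZZ[G])$ for $r\geq1$.
These are subgroups with trivial intersection, and $N_1=A^\times$.
The map $1+2^ra\mapsto a\bmod2$ is a homomorphism from $N_r$ to an abelian group, with kernel $N_{r+1}$.
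So every homomorphism $G\to A^\times$ lands in every $N_r$, and it is trivial.

View the rings $A$ and $\FF_3$ as $\Ab_m$-categories with one object.
Their Rezk completions exist by Construction~\ref{con:rezk}.
The complexes of objects of these completions are connected $1$-types with fundamental groups $A^\times$ and $\FF_3^\times$.
They are therefore equivalent to the nerves of these groups, which are $\kappa_n$-small and avoid $G$.
Reindexing along these equivalences gives univalent $\Ab_m$-categories $\E_1$ and $\E_2$ with objects in $\U_n$.

Some object of $\E_1\otimes\E_2$ has endomorphism ring $A\otimes\FF_3$.
The abelian group $A$ has a basis consisting of $1$ and the elements $2g$ for $g\neq1$.
Hence the inclusion of $A$ induces a ring isomorphism $A\otimes\FF_3\cong\FF_3[G]$.
So $G$ embeds in an automorphism group of any Rezk completion of $\E_1\otimes\E_2$, and Lemma~\ref{lem:aut} applies.
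\end{proof}

\subsection{Kleisli Objects}

Kleisli objects for univalent $\V$-categories are constructed in \cite[Construction 6.9]{vdW26} when $\V$ has equalizers.
The equalizers serve to enrich the Eilenberg--Moore category.
For a univalent base, that step can be avoided.

\begin{problem}
\label{prob:kleisli}
Given a univalent monoidal category $\V$, to construct Kleisli objects in the bicategory of univalent $\V$-categories.
\end{problem}

\begin{constr}[for Problem~\ref{prob:kleisli}]
\label{con:kleisli}
Let $T$ be an enriched monad on a univalent $\V$-category $\E$, with underlying category $\C$.
The usual Kleisli $\V$-category $\mathsf K(T)$ has the objects of $\C$ and hom-objects $\E(x,Ty)$.
It requires no limits in $\V$, and it is the Kleisli object among all $\V$-categories: for every $\E'$, the category $[\mathsf K(T),\E']$ is equivalent to that of Kleisli cocones with vertex $\E'$ (see \cite{Str72} and \cite[Example 6.5 and Construction 6.9]{vdW26}).

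Let $\mathsf{Kleisli}(T)$ be the ordinary category of $T$-algebras in $\C$ that are merely isomorphic to a free algebra.
It is univalent because $\C$ is, and the free algebra functor is a weak equivalence to it from the underlying category of $\mathsf K(T)$.
Corollary~\ref{cor:unique} equips $\mathsf{Kleisli}(T)$ with an enrichment for which this functor is an enriched weak equivalence.
For univalent $\E'$, Theorem~\ref{thm:ump} gives
\[
[\mathsf{Kleisli}(T),\E']\simeq[\mathsf K(T),\E'].
\]
So the image in $\mathsf{Kleisli}(T)$ of the universal cocone is universal among univalent $\V$-categories.
If $\C$ has size $(n,m)$, then $\mathsf{Kleisli}(T)$ has size $(\max(n,m),m)$.
\qed
\end{constr}

\section{Conclusion}

An enrichment extends along a weak equivalence precisely when its hom functor does.
Over a univalent base, this gives the Rezk completion with no further assumption on the base and without HITs.
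Over an arbitrary base, it identifies the only obstruction, which can be nontrivial.
The resulting universe level $\max(n,m+1)$ is optimal even with excluded middle, choice, and propositional resizing.

Some questions remain.
We showed that the completed unit and tensor product stay in $\U_n$ for $n>m$, but we did not construct the coherence data of the resulting monoidal bicategory.
For $n\leq m$, Proposition~\ref{prop:tensor} concerns completions of the usual tensor product, and it does not exclude other monoidal structures.
Finally, it would be interesting to extend Theorem~\ref{thm:extension} to categories enriched in bicategories or double categories.

\end{document}
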